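# Which FIFO networks have decidable synchronizability?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system of communicating automata is synchronizable if every execution can be rescheduled into rounds of sends followed by receives, with no bound on the size of a round. Delpy, Muscholl and Sutre defined this property for every assignment of channels to FIFO buffers. They proved that it is PSPACE-complete for mailboxes and asked about other types of communication. We classify all their networks: synchronizability is decidable for three explicit families and undecidable for each other network. The criterion is that certain cycles of channels spell the identity in the free group on the buffers. We also extend the PSPACE bound to all networks that meet the criterion and whose buffers each have one sender or one receiver. All results hold for rounds with any prescribed number of send/receive phases. They also hold for weak synchronizability, where the previous bound for mailboxes was EXPTIME.

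## 1. Setting and known results

A **network** is a tuple $\mathcal N=(P,Ch,B,\mathrm{bf})$. Here $P$ is a set of $n\ge2$ processes, $Ch\subseteq\{(p,q):p\ne q\}$ is a set of channels, and $\mathrm{bf}$ maps $Ch$ onto a set $B$ of buffers. The network is

- **complete** if $Ch$ contains all pairs of distinct processes;
- **strongly connected** if the digraph $(P,Ch)$ is;
- **single-ended** if, for each buffer, its channels have a common sender or a common receiver.

The process networks of [3] are the complete networks. The standard examples are *mailbox* ($\mathrm{bf}(p,q)=q$), *senderbox* ($\mathrm{bf}(p,q)=p$), *bus* (one buffer) and *peer-to-peer* (one buffer per channel).

For a channel $(p,q)$ and a message content $\mu$, process $p$ has a send action $p!q(\mu)$ and process $q$ has a receive action $q?p(\mu)$. Write $S$ for the set of sends and $R$ for the set of receives. A sequence of actions is **viable** if, for every buffer $b$, the $j$-th receive from $b$ comes after the $j$-th send to $b$ and has the same channel and content. Sends with no corresponding receive are **unmatched**. Two sequences are **equivalent** if they have the same projection on every process.

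A communicating finite-state machine (**CFM**) $\mathcal A$ has, for each process $p$, a finite transition system $\mathcal A_p$ over the actions of $p$, with an initial state. A **trace** is a viable sequence whose projection on each $p$ labels a path of $\mathcal A_p$ from its initial state.

A **$k$-round** is a viable sequence whose projection on each process lies in $(S^*R^*)^k$. Its size is unbounded, and its messages may cross phases. A viable sequence is **$k$-phase synchronizable** if it is equivalent to a concatenation $u_1\cdots u_\ell$ of $k$-rounds such that

> (∗) if $u_i$ has an unmatched send to a buffer, then no later $u_j$ receives from that buffer.

This is the **strong** variant. The **weak** variant replaces "buffer" by "channel" in (∗). A CFM is $k$-phase synchronizable if all its traces are.

Moving the receives of a 1-round to its end gives an equivalent *exchange*, that is, a viable sequence in $S^*R^*$. So for $k=1$ the strong variant is exactly $\mathcal N$-synchronizability in [3], and the weak variant is the weak synchronizability of [1].

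We study two problems.

- $\mathrm{Sync}(\mathcal N,k)$: is a given CFM $k$-phase synchronizable?
- $\mathrm{Reach}(\mathcal N,k)$: can a given $k$-phase synchronizable CFM reach a given tuple of local states?

### Previous results

Rounds of bounded size were studied in [2, 7, 8]. For rounds of unbounded size, the best results I know concern $k=1$ and individual communication models.

- **Mailbox, strong variant.** Sync is PSPACE-complete, and in NL for a fixed number of processes. This is the main theorem of Delpy, Muscholl and Sutre [3]. They also show that Reach is PSPACE-complete.
- **Mailbox, weak variant.** Sync is in EXPTIME, by Bollig et al. [1].
- **Senderbox and bus, weak variant.** Di Giusto, Ferré, Laversa and Lozes [5] obtain decidability through monadic second-order logic.
- **Peer-to-peer.** Sync is undecidable [1]. Configuration reachability for weakly synchronous systems is undecidable already with three processes [6].

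The conclusion of [3] asks whether its techniques apply to other types of communication. Later papers on mailboxes [4] and on general network architectures [12] treat different problems, namely send-synchronizability and implementability.

## 2. New results

Give every process $p$ a send port $p^!$ and a receive port $p^?$. The **port graph** is the undirected graph with one edge $\{p^!,q^?\}$ for each channel $(p,q)$.

Let $F(B)$ be the free group on $B$. Crossing a channel with buffer $b$ reads the letter $b$ in the direction from sender to receiver, and $b^{-1}$ in the other direction. A walk that reads $a_1,\dots,a_e$ has **holonomy** $a_e\cdots a_1\in F(B)$.

**Definition.** A network is **flat** if every simple cycle of its port graph has holonomy $1$.

All three theorems below hold for both the strong and the weak variant.

**Theorem A (classification).** Fix a complete network $\mathcal N$ and $k\ge1$. If $\mathcal N$ is flat, then $\mathrm{Sync}(\mathcal N,k)$ is NL-complete. Otherwise it is undecidable, and in fact $\Pi^0_1$-complete. Moreover, $\mathcal N$ is flat if and only if one of the following holds:

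1. $\mathrm{bf}(p,q)$ depends only on $q$;
2. $\mathrm{bf}(p,q)$ depends only on $p$;
3. for some process $h$, the map $\mathrm{bf}$ is constant on the channels leaving $h$, constant on those entering $h$, and constant on the remaining ones.

**Theorem B (algorithms).** Consider flat networks, not necessarily complete.

1. For fixed $\mathcal N$ and $k$, Sync and Reach are in NL.
2. Both remain decidable when $\mathcal N$ and $k$ are part of the input.
3. Suppose the input includes a single-ended flat network and $k$ in unary, and has length $L$. Then non-synchronizability and Reach are decidable in nondeterministic space
$$O\big(k(n+|B|)\log L\big).$$
In this setting Sync is PSPACE-complete. Hardness holds for every fixed $k$, both for mailbox and for senderbox networks.

**Theorem C (flatness is necessary).** Fix any non-flat network $\mathcal N$ and $k\ge1$.

1. $\mathrm{Reach}(\mathcal N,k)$ is undecidable, even for CFMs in which every trace is equivalent to a single exchange.
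2. If $\mathcal N$ is complete, or is strongly connected and single-ended, then $\mathrm{Sync}(\mathcal N,k)$ is $\Pi^0_1$-complete.

The main theorem of [3] is the case "mailbox, strong, $k=1$" of Theorem B(3). Even in that case the bound is sharper: it gives deterministic time $L^{O(n)}$, whereas the automata bounds in [3] contain a factor $n^{O(n^3)}$. Theorem B(3) also lowers the EXPTIME bound of [1] to PSPACE, which is tight.

Some further consequences:

- Among complete networks in which each buffer has a single receiver (the "many-to-one" networks of [3]), mailbox is the only one with decidable synchronizability.
- A peer-to-peer network is flat exactly when its port graph is a forest. Hence Sync is in PSPACE for directed rings and bidirectional trees. It is undecidable for every bidirectional ring with at least three processes.
- Take three processes with one buffer for each unordered pair. The port graph is a hexagon reading $X,Y^{-1},Z,X^{-1},Y,Z^{-1}$. All exponent sums vanish, but Sync is undecidable. So the free group cannot be replaced by the free abelian group.

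**Credit for ideas.** I use the shortest-counterexample method of [2, 3] and the conflict graphs of [10, 2, 3]. Letting an automaton read a send together with its receive comes from [8, 3]. The undecidability proof passes a shifted word around a cycle of channels, as [6] does for peer-to-peer; related shift encodings appear in [9]. Lemma 9 is the classical fact that free groups act faithfully on the line.

The new ingredients are the flatness criterion, the two constructions based on it (Lemmas 4 and 10), and the treatment of shared buffers in Section 5.4.

## 3. Charts and obstructions

Fix $k$ and one of the two variants. From now on, "synchronizable" means $k$-phase synchronizable in that variant.

A **chart** consists of a finite set of messages and a linear order on the events of each process. Each message $m$ has a channel, a content and a send event $s(m)$. If it is matched, it also has a receive event $r(m)$.

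A **schedule** is a linear order on all events that extends the process orders, puts $s(m)$ before $r(m)$, and satisfies:

> (FIFO) In each buffer, matched messages are sent before unmatched ones, and matched messages are received in the order in which they are sent.

A chart is **realizable** if it has a schedule. Deleting whole messages preserves realizability, since a schedule can be restricted.

Viable sequences are exactly the action sequences of schedules. Write $M(u)$ for the chart of a viable sequence $u$. It pairs the $j$-th send on each channel with the $j$-th receive on that channel, so it depends only on the process projections of $u$.

The **conflict graph** $H(M)$ has as vertices the events of $M$ and one vertex $z_b$ per buffer. Its edges are:

- $e\to e'$ whenever $e$ precedes $e'$ on a process;
- $s(m)\to r(m)$ and $r(m)\to s(m)$ for each matched $m$;
- in the strong variant only, the **buffer edges**: $s(m)\to z_b$ for matched $m$ in buffer $b$, and $z_b\to s(m)$ for unmatched $m$ in buffer $b$.

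An **obstruction** is a sequence of events $r_1<s_1<\dots<r_k<s_k$ on one process, where the $r_i$ are receives and the $s_i$ are sends, such that $H(M)$ has a path from $s_k$ to $r_1$.

**Lemma 1.** For a viable sequence $u$, the following are equivalent.

1. $u$ is synchronizable.
2. There is a map $\rho$ from the messages of $M(u)$ to the integers, extended to their events, such that:
   - (R1) $\rho$ is nondecreasing along each process;
   - (R2) for each process and each $i$, the events of that process with $\rho=i$ spell a word of $(S^*R^*)^k$;
   - (R3) in the strong variant, $\rho(m)\le\rho(m')$ whenever $m$ is matched, $m'$ is unmatched, and both use the same buffer.
3. $M(u)$ has no obstruction.

*Proof.* (1⇒2) Let $u$ be equivalent to $u_1\cdots u_\ell$ as in the definition. In either variant, no channel has an unmatched send in one round and a receive in a later round. So the pairing inside the rounds is the pairing of $M(u)$. Let $\rho(m)$ be the index of the round containing $m$.

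(2⇒1) Restrict $u$ to each set $\rho^{-1}(i)$. These restrictions are viable, and they are $k$-rounds by (R2). Their concatenation is equivalent to $u$ by (R1). In the strong variant, (∗) follows from (R3). In the weak variant it follows from (R1), because the matched sends on a channel precede its unmatched sends.

(2⇒3) The map $\rho$ is nondecreasing along paths between events in the conflict graph. So all $2k$ events of an obstruction would have the same value, contradicting (R2).

(3⇒2) Number the strongly connected components of the conflict graph in topological order. Both events of a matched message lie in the same component, so this numbering defines $\rho$. Conditions (R1) and (R3) hold. A word outside $(S^*R^*)^k$ has a scattered subword in $(RS)^k$, so a failure of (R2) would give an obstruction. ∎

## 4. Flat networks

**Lemma 2.** A network is flat if and only if there is a map $\gamma$ from ports to $F(B)$ with
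$$\gamma(q^?)=\mathrm{bf}(p,q)\,\gamma(p^!)\qquad\text{for every channel }(p,q).\tag{1}$$
Flatness can be tested in polynomial time.

*Proof.* Given $\gamma$, a walk from $x$ to $y$ has holonomy $\gamma(y)\gamma(x)^{-1}$. Hence cycles have holonomy $1$.

Conversely, take a rooted spanning forest of the port graph, and let $\gamma(x)$ be the holonomy of the path from the root to $x$. Then (1) holds on forest edges. For any other channel $(p,q)$, the element $\gamma(q^?)^{-1}\mathrm{bf}(p,q)\gamma(p^!)$ is conjugate to the holonomy of a simple cycle. So (1) holds if the network is flat. Checking (1) for this $\gamma$ only requires reducing words of length $O(n)$. ∎

**Lemma 3.** A complete network is flat if and only if it has one of the three forms in Theorem A.

*Proof.* Write $\alpha_p=\gamma(p^!)$ and $\beta_q=\gamma(q^?)$. Each form admits a solution of (1):

1. If $\mathrm{bf}(p,q)=b_q$, take $\alpha_p=1$ and $\beta_q=b_q$.
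2. If $\mathrm{bf}(p,q)=b_p$, take $\alpha_p=b_p^{-1}$ and $\beta_q=1$.
3. Let $X,Z,Y$ be the buffers of the channels leaving $h$, entering $h$, and avoiding $h$. Take $\alpha_h=X^{-1}Y$ and $\beta_h=Z$. For $p\ne h$, take $\alpha_p=1$ and $\beta_p=Y$.

If $n=2$, every complete network has form 1. So let $n\ge3$, and suppose that (1) has a solution.

The Cayley graph of $F(B)$, with edges $\{g,bg\}$, is a tree. In it, $\alpha_p$ and $\beta_q$ are adjacent whenever $p\ne q$. Any two of the $\alpha_p$ have a common neighbour among the $\beta_q$, and vice versa. So these edges form a subtree whose two colour classes are $\{\alpha_p\}$ and $\{\beta_q\}$.

We have $\mathrm{bf}(p,q)=\beta_q\alpha_p^{-1}$. If one colour class is a singleton, we get form 1 or form 2.

Otherwise the subtree is not a star, so it contains a three-edge path $\alpha_p,\beta,\alpha,\beta_q$. Its ends are not adjacent, so $p=q$. Call this process $h$.

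Now let $q\ne h$. The vertex $\beta_q$ is adjacent to $\alpha_h$ and at distance at most 2 from $\beta_h$. The only such vertex in the tree is $\beta$, so $\beta_q=\beta$. Symmetrically, $\alpha_p=\alpha$ for all $p\ne h$. This gives form 3. ∎

A **layout** of a chart is a linear order on its messages that agrees with the order of the sends of each process and with the order of the receives of each process. It need not reflect how a process interleaves its sends with its receives.

**Lemma 4.** Over a flat network, every realizable chart has a layout.

*Proof.* Fix a schedule and identify each event with its position, viewed as a real number. For each buffer $b$, the map $s(m)\mapsto r(m)$ on the matched messages of $b$ is strictly increasing, by (FIFO). Extend it to an increasing bijection $f_b$ of $\mathbb R$.

The increasing bijections of $\mathbb R$ form a group $\mathrm{Aut}(\mathbb R)$. So $b\mapsto f_b$ extends to a homomorphism $\varphi:F(B)\to\mathrm{Aut}(\mathbb R)$. Take $\gamma$ from Lemma 2 and put $g_x=\varphi(\gamma(x))$ for each port $x$.

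For a message $m$ on channel $(p,q)$ with buffer $b$, define
$$t(m)=g_{p^!}^{-1}(s(m)).$$
If $m$ is matched, then (1) gives
$$g_{q^?}(t(m))=f_b\big(g_{p^!}(t(m))\big)=f_b(s(m))=r(m).$$

Thus, at every port $x$, the event of a message $m$ has position $g_x(t(m))$. Since $g_x$ is increasing, ordering the messages by $t$ gives a layout. Ties can be broken arbitrarily, because tied messages have no events at a common port. ∎

## 5. Upper bounds

Throughout this section the network is flat.

### 5.1 Encoding counterexamples

A **letter** is a tuple $(c,\mu,i,j)$, where $c$ is a channel, $\mu$ is a content, $i\in\{1,\dots,k\}$ and $j\in\{1,\dots,k,\infty,\bot\}$. A **code** is a sequence $w=(w_1,\dots,w_\ell)$ of words of letters, called its blocks.

A code defines a chart $M(w)$ with one message for each occurrence of a letter. The events of each process are divided into consecutive, possibly empty, **segments**
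$$S_{1,1},R_{1,1},\dots,S_{1,k},R_{1,k},\ \dots,\ S_{\ell,1},R_{\ell,1},\dots,S_{\ell,k},R_{\ell,k},\ R_\infty .$$
A letter $((p,q),\mu,i,j)$ in block $w_t$ puts its send in segment $S_{t,i}$ of $p$. If $j=\bot$, the message is unmatched. Otherwise its receive goes in segment $R_{t,j}$ of $q$, or in $R_\infty$ when $j=\infty$. Inside a segment, events are ordered as their letters are in $w_1\cdots w_\ell$.

**Lemma 5.** If $v$ is synchronizable, then $M(v)$ has a code. If in addition $r$ is a receive and $vr$ is viable, then $M(vr)$ has a code.

*Proof.* Take $\rho$ from Lemma 1. Each nonempty set $\rho^{-1}(t)$ induces a realizable chart. List its messages in a layout order (Lemma 4) to form a block.

By (R2), the events of each process in this round split into $2k$ consecutive groups, alternately of sends and of receives. These groups determine the indices $i,j$. Each group lies at one port, so the layout orders it correctly. By (R1), the blocks in increasing order of $t$ encode $M(v)$.

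To encode $M(vr)$, change $\bot$ to $\infty$ in the letter of the message that $r$ receives. ∎

**Lemma 6.** A CFM $\mathcal A$ is not synchronizable if and only if some code $w$ satisfies:

- (a) for each process $p$, the events of $p$ in $M(w)$ label a path of $\mathcal A_p$ from its initial state;
- (b) $M(w)$ has an obstruction;
- (c) $M(w)$ is realizable.

A synchronizable CFM can reach a tuple of local states if and only if some code satisfies (c) and (a), with the paths ending in those states.

*Proof.* If (a)–(c) hold, a schedule of $M(w)$ is a trace. By Lemma 1 it is not synchronizable.

Conversely, take a shortest non-synchronizable trace $va$, where $a$ is an action. Then $v$ is synchronizable. If $a$ were a send, it could form a new last round. So $a$ is a receive, and Lemma 5 gives a code for $M(va)$. This code satisfies (a)–(c).

The reachability statement follows in the same way from the first part of Lemma 5. ∎

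Our algorithms guess a code letter by letter, without storing it, and check these conditions as they go.

### 5.2 Checking (a) and (b)

A **scan of width $W$** builds a digraph using three operations: create a vertex, which becomes *live*; add an edge between two live vertices; retire a live vertex. At most $W$ vertices are live at any time, and all are retired at the end.

**Lemma 7.** A nondeterministic machine that reads a scan once can verify, with $O(W\log W)$ bits, either of the following:

1. the graph is acyclic;
2. the graph has a path from $x$ to $y$, where $x\ne y$ are designated when they are created.

*Proof.* (1) Store a linear order on the live vertices. Insert each new vertex at a guessed position, and reject if an added edge does not go forward. If the graph is acyclic, following a topological order gives an accepting run.

Conversely, consider an accepting run. Inductively build a linear order on all vertices created so far that extends the stored order. To do so, put each new vertex immediately after its predecessor in the stored order, or first if it has none. Every edge goes forward in the final order.

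(2) Guess a subset of the edges. Require (in-degree, out-degree) in this subset to be $(0,1)$ at $x$, $(1,0)$ at $y$, and $(0,0)$ or $(1,1)$ elsewhere. Check this when each vertex is retired. A simple path gives such a subset. Conversely, following the chosen edges from $x$ never repeats a vertex and can stop only at $y$. ∎

Given a code, the **line** of a process is a directed path through its events in process order. It has auxiliary marker vertices: an initial marker, and a start marker and an end marker for each segment.

A line can be scanned with $O(k)$ live vertices while the code is read. Call the latest event of an open segment its *tip*; if it has no event yet, its tip is its start marker. Proceed as follows.

- At the start, create the initial marker and the markers of $R_\infty$. This segment stays open until the end.
- At the start of a block, create the markers of its $2k$ segments. Add the edges between consecutive segments, including the edge from the last marker of the previous block, or from the initial marker.
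- On reading a letter, create its events. Link each from the tip of its segment and make it the new tip.
- At the end of a block, link each of its tips to the corresponding end marker. Of the block's markers, keep only the last one.
- At the end of the code, close $R_\infty$ in the same way and attach it to the rest of the line.

An event is retired once it is no longer the tip of an open segment. The two events of a message are created together, so edges between them can be added. The vertices $z_b$ stay live throughout, so buffer edges can also be added. The total width is
$$W=O(k(n+|B|)).$$

**Condition (a).** Label each vertex on the line of $p$ with a guessed state of $\mathcal A_p$. The initial marker gets the initial state. An edge into a marker must preserve the state. An edge into an event must correspond to a transition with that event's action. For reachability, also check the label of the last marker.

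**Condition (b).** Guess a process. In the same way, run along its line an automaton with states $0,\dots,2k$. It may always stay in its state. It may increment from an even state below $2k$ on a receive, and from an odd state on a send. It must start in $0$ and end in $2k$.

Its first and last increments designate $r_1$ and $s_k$. Use Lemma 7(2) to find a path from $s_k$ to $r_1$ along the lines, the message edges in both directions and, in the strong variant, the buffer edges. This graph has the same reachability relation on events as $H(M(w))$.

Both checks use $O(W\log L)$ bits.

### 5.3 Checking (c) for single-ended networks

For each buffer $b$, fix a port common to all its channels, called its *owner*. A matched message of $b$ has a *near* event at the owner port and a *far* event at its other port.

The **shadow line** of $b$ is obtained from the line of the owner's process as follows. Use fresh markers, replace the near event of each matched message of $b$ by its far event, and omit all other events. Thus the shadow line passes through the far events in the order of their near events. It is scanned exactly like a line, so the width remains $O(k(n+|B|))$.

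Let $D(w)$ be the union of the lines, the shadow lines, the edges $s(m)\to r(m)$ and the buffer edges. Here the buffer edges are included in both variants.

**Lemma 8.** $M(w)$ is realizable if and only if $D(w)$ is acyclic.

*Proof.* Take a schedule. The events on each line occur in schedule order. By (FIFO), so do the events on each shadow line, and the matched sends of each buffer precede its unmatched sends. So every nonempty path between events whose interior vertices are all auxiliary goes strictly forward in the schedule. The auxiliary vertices alone form no cycle. Hence $D(w)$ is acyclic.

Conversely, restrict a topological order of $D(w)$ to the events. It extends the process orders and puts each send before its receive. The buffer edges put matched sends before unmatched sends. The owner's line and the shadow line order the near and far events of each buffer in the same way. So (FIFO) holds. ∎

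Lemmas 6–8 give the space bound of Theorem B(3). Savitch's theorem then puts Sync and Reach in PSPACE.

### 5.4 Checking (c) for all flat networks

Suppose a buffer has several senders and several receivers. Then the chart need not determine the order of its messages in the buffer, and there is no shadow line. We use instead the fact that realizability survives the deletion of messages.

The **shape** of a code is obtained by erasing the contents. Realizability depends only on the shape. Shapes are sequences of words over a finite alphabet that depends only on $\mathcal N$ and $k$. Write $x\sqsubseteq y$ if the shape $x$ is obtained from $y$ by deleting letters and blocks.

Higman's lemma [11] states that finite sequences over a well-quasi-order are well-quasi-ordered by embedding. Applying it twice shows that $\sqsubseteq$ is a well-quasi-order.

If $x\sqsubseteq y$, then $M(x)$ is obtained from $M(y)$ by deleting messages. So the set of unrealizable shapes is upward closed. It has a finite set $\mathcal F$ of minimal elements, and
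$$M(w)\text{ is realizable}\iff\text{no }x\in\mathcal F\text{ embeds in the shape of }w.$$

For a fixed $x=(x_1,\dots,x_d)$, a deterministic finite automaton tests embedding greedily. It stores the index $i$ of the next block to embed, and the longest prefix of $x_i$ found as a scattered subword of the current input block. At the end of that block it advances $i$ if it has found all of $x_i$.

**Proof of Theorem B(1).** For fixed $\mathcal N$ and $k$, the set $\mathcal F$ is fixed. So (c) needs constant memory, while (a) and (b) need $O(\log L)$ bits. Lemma 6 and the closure of NL under complement give the result. ∎

**Proof of Theorem B(2).** The size of a code or shape is its number of letters plus its number of blocks. Realizability of a given chart is decidable by trying all orders of its events. For $j=1,2,\dots$, do the following.

1. If some code of size at most $j$ satisfies (a)–(c), answer "not synchronizable".
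2. Compute the set $\mathcal F_j$ of unrealizable shapes of size at most $j$. Using Section 5.2 and the automata above, decide whether some code of any size satisfies (a) and (b) and embeds no member of $\mathcal F_j$. If there is none, answer "synchronizable".

Both answers are correct by Lemma 6, since a realizable code embeds no member of $\mathcal F_j$. If a code satisfying (a)–(c) exists, step 1 eventually finds it. Otherwise step 2 stops once $\mathcal F\subseteq\mathcal F_j$. Reachability is handled identically, with target states in (a) and without (b). ∎

## 6. Lower bounds

### 6.1 An obstruction for every buffer assignment

Let $p_1,\dots,p_e$ be a simple directed cycle of $(P,Ch)$, with indices taken modulo $e$. Put $J=ek+2$. For $1\le i\le J$, let $m_i$ be a message on channel $(p_i,p_{i+1})$. Define
$$\sigma=s(m_1)\ \ s(m_2)\,r(m_1)\ \ s(m_3)\,r(m_2)\ \cdots\ s(m_J)\,r(m_{J-1})\ \ r(m_J).$$
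All messages are received in the order in which they are sent. So $\sigma$ is viable for every buffer assignment.

The conflict graph has paths $s(m_{i+1})\to r(m_i)\to s(m_i)$, and hence a path from $s(m_J)$ to $r(m_1)$. On process $p_2$ we have
$$r(m_1)<s(m_{e+2})<r(m_{e+1})<\dots<r(m_{(k-1)e+1})<s(m_J).$$
This is an obstruction, and it uses no buffer edge. Therefore:

> If $u$ is viable and has no unmatched send, then $u\sigma$ is viable and is not synchronizable in either variant.

For $e=2$, every process projection of $\sigma$ lies in $(S^*R^*)^{k+1}$. The CFM that performs just these projections is therefore $(k+1)$-phase but not $k$-phase synchronizable. So the classes grow strictly with $k$.

### 6.2 PSPACE- and NL-hardness

We adapt the pipeline reduction of [3]. It starts from emptiness of the intersection of finite automata $A_1,\dots,A_d$. This problem is PSPACE-complete, and NL-complete for $d=1$.

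Use processes $p_1,\dots,p_{d+1}$.

- Process $p_1$ follows transitions of $A_1$ and sends their letters to $p_2$. In a final state it may send `acc`.
- For $1<i\le d$, process $p_i$ repeatedly receives a letter, follows a transition of $A_i$ with that letter, and forwards it. In a final state it may receive `acc` and forward it.
- Process $p_{d+1}$ receives everything.

Each process ends this behaviour after handling `acc`. Then $p_d$ and $p_{d+1}$ perform their projections of $\sigma$ for the cycle $p_d,p_{d+1}$.

If the automata accept a common word, pass its letters, and then `acc`, down the pipeline one at a time. Append $\sigma$. The resulting trace is not synchronizable.

Otherwise $p_d$ never sends `acc`, so $\sigma$ never starts. In any trace, give the $j$-th message on $(p_i,p_{i+1})$ the value $\rho=jd+i$. This satisfies (R1) and (R2). In a mailbox or senderbox network, each buffer serves at most one pipeline channel, so (R3) also holds. Hence the CFM is synchronizable.

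This completes Theorem B(3). For $d=1$ there is only one pipeline channel, so the argument works over every fixed complete network and gives NL-hardness.

### 6.3 A non-flat cycle shifts words

**Lemma 9.** For every $g\ne1$ in $F(B)$, there is a homomorphism $\varphi:F(B)\to\mathrm{Aut}(\mathbb R)$ with $\varphi(g)(0)>0$.

*Proof.* Write $g=a_d\cdots a_1$ as a reduced word. We want $\varphi(a_i)(i-1)=i$ for every $i$. For a generator $b$, this prescribes the (argument, value) pair $(i-1,i)$ when $a_i=b$, and $(i,i-1)$ when $a_i=b^{-1}$.

Consider two such indices $i<j$ for the same $b$. If $j\ge i+2$, both coordinates of the second pair exceed both coordinates of the first. If $j=i+1$, then $a_i=a_j$ because the word is reduced, and both coordinates increase by 1.

So the pairs for $b$ define a finite strictly increasing map, which extends to an increasing bijection $\varphi(b)$. Then $\varphi(g)(0)=d>0$. ∎

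From now on $\mathcal N$ is not flat. Fix a simple cycle
$$x_0,c_1,x_1,\dots,c_e,x_e=x_0$$
of the port graph with holonomy $g\ne1$. Rotating a cycle conjugates its holonomy, so we may assume that $x_0$ is a send port. A port *handles* a letter when it sends or receives it, according to its type.

**Lemma 10.** For every word $y=y_1\cdots y_J$ of contents and every $1\le d<J$, there is an exchange with no unmatched send and with the following properties.

- Each of $c_1,\dots,c_e$ carries $y$, and no other channel is used.
- For $0<i<e$, port $x_i$ handles $y_1$ on $c_i$, then $y_1$ on $c_{i+1}$, then $y_2$ on $c_i$, then $y_2$ on $c_{i+1}$, and so on.
- Port $x_0$ first sends $y_1\cdots y_d$ on $c_1$. Then, for $j=1,\dots,J-d$, it sends $y_{j+d}$ on $c_1$ followed by $y_j$ on $c_e$. Finally it sends the last $d$ letters of $y$ on $c_e$.

*Proof.* Take $\varphi$ from Lemma 9. Let $\psi_i$ be the image under $\varphi$ of the holonomy of the first $i$ steps of the cycle. Then $\psi_0$ is the identity and $\psi_e(0)>0$.

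Choose $0=\tau_1<\dots<\tau_d<\psi_e(0)$, and set $\tau_{j+d}=\psi_e(\tau_j)$ for $j\ge1$. Since $\tau_d<\tau_{d+1}$ and $\psi_e$ is increasing, the whole sequence is strictly increasing.

Let $(i,j)$ denote the $j$-th message on $c_i$, with content $y_j$. Give its event at $x_{i-1}$ the time $\psi_{i-1}(\tau_j)$, and its event at $x_i$ the time $\psi_i(\tau_j)$. Whichever way the cycle crosses $c_i$, we have
$$\text{receive time}=\varphi(\mathrm{bf}(c_i))(\text{send time}).\tag{2}$$

List all sends in lexicographic order of $(\text{time},i)$. After them, list all receives by the same rule. By (2), two messages in the same buffer have the same relative order in both lists. So the sequence is an exchange.

At $x_i$, for $0<i<e$, the messages $(i,j)$ and $(i+1,j)$ both have time $\psi_i(\tau_j)$. This gives the stated alternation. At $x_0$, message $(1,j)$ has time $\tau_j$ and message $(e,j)$ has time $\tau_{j+d}$. This gives the stated shift. ∎

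### 6.4 Proof of Theorem C(1)

Let $T$ be a deterministic Turing machine with a one-way infinite tape, started on a blank tape in a non-halting state. Write its configurations as words over a finite alphabet $\Delta$, one letter per cell, with the state attached to the scanned cell. For configurations of equal length, a finite automaton reading both letter by letter can check the one-step relation $D\vdash C$.

Use the contents $\Delta\cup\{\#,\diamond\}$. We give each port on the cycle a *program*, which is a regular set of action sequences.

For $0<i<e$, port $x_i$ handles an arbitrary word of $(\Delta\cup\{\#\})^*\diamond$. It handles each letter first on $c_i$ and then on $c_{i+1}$.

For $x_0$, write $a$ for sending $a$ on $c_1$, and $\bar a$ for sending it on $c_e$. For words $U,V$ of equal length, let $U\|\overline V$ be their letter-by-letter interleaving, starting with $U$. The program of $x_0$ consists of the sequences
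$$C_0\#\ \cdot\ \prod_{i=1}^{\ell-1}\big(C_i\#\,\|\,\overline{D_{i-1}\#}\big)\ \cdot\ \big(C_\ell{\diamond}\,\|\,\overline{D_{\ell-1}\#}\big)\ \cdot\ \overline{D_\ell{\diamond}}$$
such that $\ell\ge1$ and:

- $C_0$ is an initial configuration with any amount of blank padding;
- $D_{i-1}\vdash C_i$ for $1\le i\le\ell$;
- $D_\ell$ is a halting configuration.

This set is regular, and an automaton for it is computable from $T$.

Each process runs the program of its send port and then that of its receive port, skipping ports that are not on the cycle. Implement this with a trim automaton that has one final state. Every process projection lies in $S^*R^*$, so every trace is equivalent to a single exchange.

**Claim.** All processes can complete their programs in one trace if and only if $T$ halts.

Suppose they all complete. On each $c_i$, the word sent by one program and the word received by the other are both prefixes of the sequence of contents sent on that channel. Each ends with its only $\diamond$, so they are equal. Each port other than $x_0$ handles the same word on its two channels. Going around the cycle gives
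$$C_0\#\cdots\#C_\ell{\diamond}=D_0\#\cdots\#D_\ell{\diamond}.$$
So $C_i=D_i$ for all $i$, and $C_0\vdash\dots\vdash C_\ell$ is a halting run.

Conversely, take a halting run and pad its configurations to a common length $d-1$. Apply Lemma 10 to $y=C_0\#\cdots\#C_\ell\diamond$ and this $d$. The resulting exchange completes every program.

Thus the tuple of final states is reachable exactly when $T$ halts. ∎

### 6.5 Proof of Theorem C(2)

Synchronizability of a single trace is decidable by Lemma 1, so Sync is in $\Pi^0_1$. For hardness, we build a CFM that is synchronizable exactly when $T$ does not halt.

Under either hypothesis the network is strongly connected. Fix a process $p_0$. Every process runs three stages, and the stages use disjoint sets of contents.

**Stage 1.** Run the programs of Section 6.4. If the network is complete, make two additions:

- each $p\ne p_0$ sends `done` to $p_0$, after its send-port program and before its receive-port program;
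- $p_0$ ends the stage by receiving all these messages in a fixed order.

Each process projection of this stage still lies in $S^*R^*$.

**Stage 2.** Fix a closed directed walk from $p_0$ that visits every process, and traverse it twice. Let $t_1,\dots,t_K$ be *token* messages along its successive channels, with pairwise distinct contents. Each process performs its projection of
$$\theta=s(t_1)\,r(t_1)\cdots s(t_K)\,r(t_K).$$

**Stage 3.** Each process performs its projection of the sequence $\sigma$ of Section 6.1, for some simple directed cycle.

**Suppose $T$ halts.** Take the exchange from Section 6.4. If `done` messages are used, put their sends after all other sends and their receives after all other receives, both in the fixed order. This is again an exchange with no unmatched send. Appending $\theta\sigma$ gives a trace that is not synchronizable.

**Suppose $T$ does not halt.** Consider any trace. Its token events form a prefix of $\theta$, in that order. Indeed, $r(t_j)$ requires $s(t_j)$, and $s(t_{j+1})$ follows $r(t_j)$ on the same process.

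If the first tour were completed, every process would have finished stage 1. Program messages come first on each channel, so the argument of the Claim would show that $T$ halts. Hence the first tour is not completed. Every process has an event in the second tour, so no process reaches stage 3.

Set $\rho=0$ on the messages of stage 1, and $\rho(t_j)=j$. Conditions (R1) and (R2) hold, which settles the weak variant.

For (R3), suppose $t_j$ is matched and uses buffer $b$. We must show that every message $m$ of $b$ with $\rho(m)<j$ is matched. This holds for earlier tokens, since the token events form a prefix of $\theta$. So let $m$ belong to stage 1. There are three cases.

- *The network is complete.* Process $p_0$ sends $t_1$ after its own stage-1 sends and after receiving every `done`. Each `done` is the last stage-1 send of its sender. So $s(m)$ precedes $s(t_j)$, and $m$ is matched by (FIFO).
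- *Buffer $b$ has a single sender.* Then $s(m)$ precedes $s(t_j)$ on that process, and (FIFO) applies again.
- *The network is not complete, and $b$ has a single receiver $q$.* There are no `done` messages, so $m$ lies on one of the channels $c_i$ entering $q$. Since $q$ has received $t_j$, it has finished stage 1. So it has received $\diamond$ on that channel. This is the last stage-1 message on the channel, so $m$ is matched.

Thus (R3) holds, and the trace is synchronizable by Lemma 1. ∎

**Proof of Theorem A.** Lemma 3 identifies the flat complete networks. For each of them, Theorem B(1) gives membership in NL and Section 6.2 gives hardness. Theorem C(2) covers all other complete networks. ∎

## 7. What remains open

Theorem B(2) gives no complexity bound when the network is part of the input and has buffers with several senders and several receivers. I do not know whether that case is in PSPACE.

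Decidability of Reach is classified here for all networks. Decidability of Sync is classified for all complete networks, which is the whole setting of [3], and for all strongly connected single-ended networks. Some hypothesis on the topology is needed: if no process has both incoming and outgoing channels, every CFM is synchronizable, whether or not the network is flat. The remaining non-flat topologies are not classified.
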